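# Exploring Grids and Graphs Online with Random Bits

Claude

*Autonomous unpublished manuscript*

## Abstract

A robot must visit every cell of an unknown grid environment, or every vertex of an unknown unweighted graph, and return to its start. Depth-first search has competitive factor 2, which is optimal for deterministic strategies. We show that randomization can improve on this by at most four percent: a randomized strategy can be $c$-competitive only if
$$c\ge 1.92 .$$
This holds for unweighted cactus graphs, and for grid environments in every dimension $d\ge3$, even if the robot knows its coordinates and has a sensor of any fixed range $r$. A deterministic robot needs linearly many advice bits to get below 1.92. In environments without holes, by contrast, a randomized robot achieves the factor $1+6d/r$.

## 1 Introduction

Icking, Kamphans, Klein and Langetepe [11] studied a robot that has to cover an unknown room of square cells while sensing only the adjacent cells. For rooms with holes they proved that no deterministic strategy beats the factor 2 of depth-first search (DFS). For rooms without holes they obtained the bounds $7/6$ and $4/3$, later narrowed to $13/11$ [8] and $5/4$ [14]. They closed by asking about higher dimensions.

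Covering cells is a special case of online graph exploration, introduced by Kalyanasundaram and Pruhs [12]. On unweighted graphs the optimal deterministic factor is again 2, as shown by Miyazaki, Morimoto and Okabe [16]. On weighted graphs the deterministic lower bound has been raised to 4 [9, 6, 2], and a constant upper bound was recently announced [3].

All these lower bounds use an adversary who builds the environment in response to the robot's moves. Such an adversary may be easy to defeat. For example, a cycle with one attached path forces the factor 2, but two bits of advice reduce it to 1.367 [7]. It is therefore natural to ask whether a robot that tosses coins can do much better than DFS.

Baligács, Hązła and Volk [4] recently began the study of randomized exploration of undirected graphs. For weighted cycles they placed the optimal factor between 1.115 and 1.315, below the deterministic optimum. The earlier randomized lower bounds for undirected graphs that we know of all come from cycles, and so cannot exceed 1.315.

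We prove a lower bound of 1.92 without using weights. The randomized competitive complexity of unweighted graphs, and of grid environments in dimension at least three, thus lies between 1.92 and 2. The remaining gap stays open, as does the case of planar rooms with holes whose coordinates the robot knows.

Several tools are borrowed. We use Yao's principle [18]. Recursive replacement of edges by blocks appears in the deterministic weighted bounds [6, 2]. Lengths with tail $1/z$ are the classical hard distribution in searching on rays; see [5, 13]. Our treatment of independent copies follows Mikkelsen [15]. The main new ingredient is a recursion in which the cost of finding small cycles cancels almost all of the profit from going around large ones.

Section 2 fixes the model. Section 3 proves the lower bound and its consequence for advice. Section 4 treats environments without holes.

## 2 Definitions

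**Definition 1.** A *cell* is a point of $\mathbb Z^d$. Two cells are *adjacent* if their Euclidean distance is 1. An *environment* $P$ is a finite connected set of $C$ cells, called *free*, with a start cell. It is *simple* if every cycle of free cells is a sum modulo 2 of unit squares of free cells. In the plane this means that $P$ has no holes.

A *tour* is a closed walk from the start through all free cells, and $\mathrm{OPT}(P)$ is the length of a shortest tour. A robot of *range* $r\ge1$ knows its coordinates and sees which cells within $L_\infty$-distance $r$ are free, even behind walls. Its memory and computing power are unlimited.

In *graph exploration* the vertices have distinct labels. On visiting a vertex the robot learns the labels of its neighbors. It must visit all vertices and return, and each step costs 1. We write $m(G)$ for the number of edges of $G$. A *cactus* is a connected graph in which every edge lies on at most one cycle.

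Let $S$ be the number of steps a strategy takes. The strategy is *$c$-competitive* if there is a constant $A$ with
$$\mathbb E\,S\le c\cdot\mathrm{OPT}+A$$
on every instance. The instance is fixed before any coins are tossed.

## 3 Competitive Complexity

**Theorem 2.** *Let $c<1.92$. No randomized strategy is $c$-competitive*

1. *on environments in $\mathbb Z^d$, for any fixed $d\ge3$ and range $r$;*
2. *on unweighted cactus graphs of maximum degree 4, or on unweighted graphs of maximum degree 3.*

The idea is as follows. DFS walks through every corridor twice. To save steps, the robot has to go around cycles only once, so it must finish each side loop before moving on. At a junction it faces three rays that look alike. Two are the ends of a loop of unknown length, and the third continues the current cycle.

We show that telling them apart is expensive enough to pay for a plain stretch of the cycle slightly longer than the loop. The rays are built in the same way one level down. Since each loop is on average shorter than the stretch it pays for, the share of the lowest level tends to zero.

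### 3.1 From Graphs to Cells

If a robot exploring a graph traverses an edge $k$ times, the *charge* of that edge is $k$ for $k\ge1$, and 2 for $k=0$. Let $\chi(F)$ be the total charge of the edges of a subgraph $F$.

**Lemma 3.** *Fix $N$ and $r$. For each $h>r$, every connected Eulerian graph $G$ with labels in $\{1,\dots,N\}$ can be turned into an environment $P_h(G)\subset\mathbb Z^3$ such that*

1. *$\mathrm{OPT}(P_h(G))\le 2h\,m(G)+O(1)$, where the constant depends only on $N$ and $r$;*
2. *every deterministic strategy of range $r$ induces a graph strategy with $S\ge 2h\,\chi(G)$ for all $G$.*

*Proof.* Let $g=r+1$, and number the pairs of labels $1,\dots,\binom N2$. Vertex $i$ becomes a *bar* with cells $(gi,y,0)$ for $0\le y\le g\binom N2$. An edge $\{i,j\}$ with pair number $t$ becomes an *arch*. It consists of the cells $(gi,gt,z)$ and $(gj,gt,z)$ for $1\le z\le h$, together with the straight row joining the two top cells. The robot starts at the end $y=0$ of the start vertex's bar.

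Following an Euler tour, and sweeping each bar whenever it is reached, proves the first claim.

On a bar, the robot sees no free cells other than those of this bar and its arches. On an arch, it sees only that arch and possibly the bars at its ends. Everything it sees is therefore determined by the neighbor lists of the vertices whose bars it has visited. A graph strategy can simulate it, moving along an edge whenever the robot completes a passage through the arch.

Each passage takes at least $2h$ steps. An arch that is never passed is covered by round trips from its ends, which take at least $4h$ steps. ∎

It remains to construct a random Eulerian graph in which every strategy incurs an expected charge of nearly 1.92 per edge.

### 3.2 A Game on Three Rays

Fix an integer $M\ge2$. Let $Z\le M$ be a random integer with
$$\Pr(Z>z)=1/z\qquad(1\le z<M).$$
Then $Z\ge 2$ and $\mathbb EZ\le\ln M+2$.

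In the *ray game* there are three rays, each with a *depth* that is initially 0. One ray, chosen uniformly and independently of $Z$, is the *exit*. The other two are the *loop rays*. Both $Z$ and the exit are hidden.

A move chooses a ray of depth less than $M$ and increases its depth by 1. The game ends when the depths of the loop rays sum to $Z$, and the hidden data are then revealed. Until then the player learns nothing except that the game continues.

A *phase* is a maximal run of moves on one ray. A phase that takes a ray from depth $u$ to depth $u'$ costs

- $1.08\,u'$ if the ray is the exit;
- $2\min(u,v)$ if it is a loop ray, where $v$ is the depth of the other loop ray.

Let $V$ be the minimum expected total cost.

To bound $V$, put $T(x,y)=2\min(x,y)/(x+y)$, with $T(0,0)=0$. For three depths whose two largest values are $p$ and $q$, with $p+q>0$, put
$$\psi=2.77\ln(p+q)-0.4\,T(p,q).$$

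**Lemma 4.** *For $0\le u\le u'$ and $v\ge w\ge0$ with $v>0$,*
$$\frac{1.08\,u'}{v+w}+T(u',v)+T(u',w)\ \ge\ \psi(u',v,w)-\psi(u,v,w).$$

*Proof.* Both sides are invariant under scaling, so let $v+w=1$.

The function $x\mapsto\psi(x,v,w)$ is constant for $x\le w$. For $w<x<v$ its derivative is $2.77/(x+v)-0.8v/(x+v)^2>0$. For $x\ge v$ both of its terms increase. Hence we may take $u=0$, and the claim is clear if $u'\le w$.

Let $u'>w$ and $y=u'+v>1$, so that $u'=y-1+w$. We must show
$$H:=1.08u'+1.4\,T(u',v)+T(u',w)-0.8w\ \ge\ 2.77\ln y .$$

**Case 1:** $u'\le v$. Here $T(u',v)=2u'/y$. The inequality of arithmetic and geometric means gives
$$H\ge(y-1)\Bigl(1.08+\frac{2.8}{y}\Bigr)\ge\frac{3(y-1)}{\sqrt y}\ge3\ln y .$$

**Case 2:** $u'>v$. Here $T(u',v)=2(1-w)/y$ and $T(u',w)\ge2w/y$. The tangent to the logarithm at $10/3$ gives $2.77\ln y\le0.831y+0.566$. Thus
$$H-2.77\ln y\ \ge\ 0.249y+\frac{2.8-0.8w}{y}-1.646+0.28w .$$
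The right side is affine in $w\in[0,\frac12]$. At $w=0$ it is at least $2\sqrt{0.249\cdot2.8}-1.646>0.02$. At $w=\frac12$ it is at least $2\sqrt{0.249\cdot2.4}-1.506>0.03$. ∎

**Lemma 5.** $3V\ge2.77\ln M-3.4$.

*Proof.* A deterministic player follows a fixed sequence of moves until the game ends. Cut this sequence at the first time the two largest depths sum to $M$. Ignoring later moves can only lower the cost.

The first phase has expected cost $1.08u'/3$.

Consider a later phase from $u$ to $u'$, and let $v,w$ be the other two depths. If its ray is the exit, the whole phase is played with probability $\Pr(Z>v+w)$. If its ray forms the loop with the ray of depth $v$, the phase is begun with probability $\Pr(Z>u+v)$, and likewise for $w$. All three sums are below $M$. Three times the expected cost of the phase is therefore
$$\frac{1.08\,u'}{v+w}+T(u,v)+T(u,w).$$
By Lemma 4, this is at least the increase during the phase of
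$$\Phi(x_1,x_2,x_3)=\psi(x_1,x_2,x_3)-T(x_1,x_2)-T(x_1,x_3)-T(x_2,x_3).$$
After the first phase, $\Phi=2.77\ln u'\le1.08u'$. At the cut, $\Phi\ge2.77\ln M-3.4$. Summing over the phases proves the lemma. ∎

The robot will play many games at once, so we need the following standard fact. A *finite game* has hidden random data with finitely many outcomes, finitely many possible plays, and a cost determined by the moves and the data. The data are revealed at the end.

**Lemma 6.** *Let a finite game have minimum expected cost $V$, and let $\delta>0$. If $n$ independent copies are played in any adaptive order, possibly with independent random bits, then*
$$\Pr\bigl(\text{total cost}\le n(V-\delta)\bigr)\le e^{-\beta n},$$
*where $\beta>0$ depends only on the game and on $\delta$.*

*Proof.* Let plays have at most $D$ moves and cost in $[0,W]$. For each copy, consider the least expected final cost achievable given its history so far. Conditional on the joint history, the hidden data of different copies remain independent. A move therefore cannot decrease this quantity in expectation.

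The sum over all copies is a submartingale that starts at $nV$ and ends at the total cost. It makes at most $nD$ steps, each of size at most $W$. Azuma's inequality gives the claim with $\beta=\delta^2/(2DW^2)$. ∎

We now fix the constants. Let $b$ be the even integer with $\mathbb EZ+2<b\le\mathbb EZ+4$. Since $b\le\ln M+6$ and $2.77/3>0.92$, Lemma 5 lets us choose $M$ so large that
$$V>0.92\,b\qquad\text{and}\qquad b>\mathbb EZ+2. \tag{1}$$
Let $L\ge M+2$ be an integer that is at least the cost of every possible play of the ray game.

### 3.3 The Construction

A *cable* of length $a$ is a random connected graph $K$, with finitely many outcomes, that has two *terminals* at distance $a$. The terminals have degree 1 and all other vertices have degree 2 or 4. The distribution must be invariant under exchanging the terminals.

A *host* is a fixed labeled graph that contains the start vertex, meets $K$ exactly in its terminals, and forms a connected graph without parallel edges together with $K$. The inner vertices of $K$ receive distinct labels, drawn uniformly from a fixed pool of unused labels that is large enough for every outcome.

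A *crossing* is a part of the robot's walk that runs inside $K$ from one terminal to the other, meeting no terminal in between. Let $k(K)$ be the number of crossings. Define
$$\Delta(F)=\chi(F)-1.92\,m(F),\qquad
f(k)=\begin{cases}0,&k=1,\\ 0.08+\max(k-2,0),&k\ne1.\end{cases}$$
A single edge traversed $k$ times has $\Delta=f(k)$, except that $\Delta=-0.92$ if $k=1$.

**Definition 7.** A cable $K$ of length $a$ has *defect at most* $\eta$ if, for every host, every pool and every deterministic exploration strategy,
$$\mathbb E\bigl[\Delta(K)-a\,f(k(K))\bigr]\ge-\eta a .$$

A single edge is a cable of defect at most 1.

From a cable $K$ we build a new cable $K^+$. Independent copies of $K$ are called *links*, and their terminals are called *joints*. A *section* consists of $L$ links in series. A *gadget* has a main line consisting of

> a plain path of $ab/2$ edges, four sections, and another plain path of $ab/2$ edges,

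all in series. The joint between the two inner sections is the *junction*. The two joints between an inner and an outer section are the *gates*. At the junction we attach a *loop*, a closed chain of $Z+2$ links, with $Z$ drawn as in Section 3.2.

The cable $K^+$ consists of $n$ independent gadgets in series. Its length is
$$a^+=n(4L+b)\,a .$$

Every tour satisfies two parity conditions.

- **(P1)** Each link and each plain edge on the main line is crossed at least $k(K^+)$ times, and its number of crossings has the parity of $k(K^+)$. This holds because it separates the terminals within $K^+$.
- **(P2)** All links of one loop are crossed with the same parity. This holds because each joint of the loop other than the junction lies on only two links, and as many crossings end there as begin there.

### 3.4 The Analysis of the Construction

**Lemma 8.** *Fix a host, a pool and a deterministic strategy for $K^+$. The exploration can be coupled with an adaptive play of $n$ independent ray games, with costs $X_1,\dots,X_n$, such that whenever $k(K^+)$ is odd,*
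$$\sum_{F\text{ link of gadget }i}f(k(F))\ \ge\ X_i\qquad\text{for all }i .$$

*Proof.* The player runs the robot and generates the graph as it is needed. Each link is drawn in full, with labels chosen uniformly among those still unused. All plain paths and outer sections are drawn at the outset.

When the robot first reaches a gate of gadget $i$, the player draws the inner section from that gate to the junction. It also draws three more links at the junction, each ending in a new joint. These begin the three rays of game $i$. The player then proceeds as follows.

- When the robot first visits the $j$-th joint of a ray, $j\le M$, the player moves on that ray. If the game continues, the player appends a link ending in a new joint.
- When the game ends, the player learns $Z$ and the exit and completes the gadget. The loop rays become the loop, and the exit becomes the other inner section.
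- If a ray reaches depth $M$ and the game continues, that ray is the exit. The player extends it to the second gate. Further steps on it are not moves.
- If the robot reaches the second gate before the game ends, the player first finishes the game arbitrarily and completes the gadget. We call such a game *abandoned*.

The loop has $Z+1$ joints besides the junction. At loop depths $u,v$, the player has drawn $u+v+2$ of them, which are indeed distinct as long as $u+v<Z$. So these rules are consistent with the hidden data. Links are independent and symmetric, and labels are uniform, so the order of drawing does not affect the distribution. The result is a correctly distributed copy of $K^+$.

Now let $k(K^+)$ be odd. By (P1), every link on the main line is crossed an odd number of times.

**Case 1:** Game $i$ is abandoned.

If the robot first reached the second gate through the adjacent outer section, it has both entered and left through the other outer section. Otherwise it has crossed both inner sections. The loop then still has an unvisited joint, so the robot must return to the junction and cross an inner section again.

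In either case all $L$ links of some section are crossed at least twice, and hence at least three times. They contribute at least $L\ge X_i$.

**Case 2:** Game $i$ is not abandoned.

While the game lasts, the robot can change rays only through the junction. For a link on a ray, let $t$ be the number of phases on that ray that end at or beyond the link's far joint. We consider only links with $t\ge1$.

The last phase is on a loop ray, so every phase on the exit is followed by a return to the junction. An exit link is thus crossed at least $2t$ times, and by parity at least $2t+1$ times. It contributes at least $2t-0.92\ge1.08\,t$. The sum of $t$ over the exit links equals the sum of the final depths of the exit phases. So these links pay for all exit phases.

Let $U$ be the sum of the starting depths of all loop phases. This equals the sum of $t-1$ over the links of the loop rays. Let the last phase start at depth $u$, and let $v$ be the depth of the other loop ray. Links on the ray of the last phase are crossed at least $2t-1$ times, and links on the other loop ray at least $2t$ times. By (P2) there are two possibilities.

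- All loop links are crossed an even number of times. Each then contributes at least $2t-2$, for a total of at least $2U$.
- All are crossed an odd number of times. The $v$ links of the other ray contribute at least $2t-1$ each. On the last ray, the $u$ links with $t\ge2$ contribute at least $2t-3$ each. The total is at least $2U+v-u=2(U-u)+(u+v)$.

Both totals are at least $2(U-u)+2\min(u,v)$, which is at least the cost of the loop phases. ∎

**Lemma 9.** *There are arbitrarily long cables of arbitrarily small defect.*

*Proof.* By (1), the constant
$$\theta=\frac{4L+\mathbb EZ+2}{4L+b}$$
is less than 1. Let $K$ have defect at most $\eta>0$, and fix a host, a pool and a strategy for $K^+$.

Condition on the loop lengths and on everything outside one link $F$. The rest of the graph is then a host for $F$, and the inner labels of $F$ are uniform in the remaining pool. So Definition 7 applies to $F$. The expected number of links is $n(4L+\mathbb EZ+2)$, and summing over them gives
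$$\mathbb E\,\Delta(K^+)\ge\mathbb E\,Y-\theta\eta\,a^+,\qquad\text{where}\quad
Y=a\sum_{\text{links }F}f(k(F))+\sum_{\text{plain edges }e}\Delta(e).$$

Write $k=k(K^+)$. If $k\ne1$, then (P1) shows that each plain edge contributes at least $f(k)$ to $Y$, and each link on the main line at least $af(k)$. Loop links contribute at least 0. Hence $Y\ge a^+f(k)$.

If $k=1$, Lemma 8 gives
$$Y\ge a\Bigl(\sum_iX_i-0.92\,nb\Bigr).$$
This is always at least $-a^+$. By (1) and Lemma 6, the right side is negative with probability at most $e^{-\beta n}$, where $\beta>0$ is an absolute constant.

Since $f(1)=0$, the cable $K^+$ has defect at most $\theta\eta+e^{-\beta n}$. For large $n$ this is at most $\frac{1+\theta}{2}\eta$. Start from a single edge and iterate. ∎

*Proof of Theorem 2.* Let $\varepsilon>0$. Take a cable $K$ from Lemma 9 and join both terminals to a new start vertex. The resulting graph $G$ is an Eulerian cactus of maximum degree 4, with labels in some fixed set $\{1,\dots,N\}$.

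We have $f\ge0$, $a\le m(K)$ and $m(G)=m(K)+2$. So if $K$ is long enough and its defect small enough, every deterministic strategy satisfies
$$\mathbb E\,\chi(G)\ge(1.92-\varepsilon)\,\mathbb E\,m(G).$$
By Lemma 3, every deterministic robot in $P_h(G)$ has
$$\mathbb E\,S\ge(1.92-\varepsilon)\,2h\,\mathbb E\,m(G),\qquad\text{while}\qquad
\mathbb E\,\mathrm{OPT}\le2h\,\mathbb E\,m(G)+O(1). \tag{2}$$
Averaging over the coin tosses extends (2) to randomized robots. Choosing $\varepsilon<1.92-c$ and letting $h\to\infty$ contradicts $c$-competitiveness. For $d>3$, place the environment in a three-dimensional coordinate subspace.

The adjacency graph of $P_h(G)$, with coordinates as labels, has maximum degree 3, which gives the claim for such graphs.

For cactus graphs, replace each edge $\{i,j\}$ of $G$ by a path with $2h$ inner vertices, labeled by $\{i,j\}$ and their position. The simulation in Lemma 3 again gives $S\ge2h\,\chi(G)$, and $\mathrm{OPT}\le(2h+1)m(G)$. So (2) holds here too. ∎

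### 3.5 Advice

A strategy with *advice* receives, before it starts, a bit string prepared with full knowledge of the environment. In fixed dimension, $O(C)$ bits describe an optimal tour. The same order is necessary for every factor below 1.92.

**Theorem 10.** *For $d\ge3$, $r\ge1$ and $1\le c<1.92$ there is a $\gamma>0$ such that no deterministic strategy with at most $\gamma C$ advice bits is $c$-competitive.*

*Proof.* Place $n$ independent copies of $P_h(G)$ side by side, more than $r$ apart. Run a corridor beneath them at height $-r-1$, and join it to each copy's start cell by a vertical shaft. This adds at most $w$ cells per copy, where $w$ is independent of $h$. From outside a copy the robot sees no more of it than from its start cell.

Exploring one copy is a finite game. A move walks through visited cells to a new cell along a shortest path, and the last move returns to the start. Let $V'$ be its minimum expected cost. By (2), we can choose $\varepsilon$, $h$ and $\delta>0$ with
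$$V'-\delta>c\,\bigl(\mathbb E\,\mathrm{OPT}(P_h(G))+2w+\delta\bigr).$$

For a fixed advice string, Lemma 6 bounds the probability of finishing within $n(V'-\delta)$ steps by $e^{-\beta n}$. Since $C=O(n)$, a small enough $\gamma$ leaves at most $e^{\beta n/2}$ advice strings for large $n$. With probability tending to 1, all of them lead to more than $n(V'-\delta)$ steps.

By the law of large numbers, with probability tending to 1 the whole environment has a tour of length at most $n(\mathbb E\,\mathrm{OPT}(P_h(G))+2w+\delta)$. So there are environments on which $S-c\cdot\mathrm{OPT}$ grows linearly in $n$. ∎

## 4 Exploring Simple Environments

Without holes, the robots of Theorem 2 can be almost optimal. The strategy below combines a shifted grid [10] with the patching of tours along its boundaries, as in [1]. Our use of the cycle space follows Timár [17].

### 4.1 An Exploration Strategy

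Partition $\mathbb Z^d$ into cubes of side $r$, shifted by a uniformly random vector in $\{0,\dots,r-1\}^d$. A *room* is a connected component of the free cells in one cube. From any cell of a room, the robot sees the whole room and all adjacent cells.

**RoomDFS.** On entering a room for the first time, compute a shortest tour of that room and follow it. Whenever an adjacent cell belongs to a room not yet entered, step to that cell, apply RoomDFS there, and step back.

### 4.2 The Analysis of RoomDFS

A *border cell* of a room $R$ is a cell of $R$ with a free neighbor outside $R$. A *door* is a connected component of the border cells of $R$.

**Lemma 11.** *In a simple environment, every closed walk uses the edges that leave $R$ from a given door an even number of times.*

*Proof.* It suffices to check a unit square of free cells. If it lies in one cube, it has no such edge. If it meets two cubes, its part in $R$ is empty or consists of two adjacent border cells. These belong to the same door and have one leaving edge each. If it meets four cubes, it has at most one cell in $R$, and that cell has two leaving edges. ∎

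**Theorem 12.** *RoomDFS is $(1+6d/r)$-competitive on simple environments in $\mathbb Z^d$.*

*Proof.* Assume $C\ge2$, so that $\mathrm{OPT}\ge C$. Let $q$ be the number of adjacent pairs of free cells lying in different cubes. Then $\mathbb E\,q\le dC/r$.

Fix an optimal tour and a room $R$, and consider the multigraph of the tour's steps inside $R$. By Lemma 11, each door contains an even number of its odd-degree vertices. Also, whenever the tour leaves $R$, it re-enters through the same door. Otherwise, closing this excursion inside $R$ would contradict Lemma 11.

Add a spanning tree of each door, taking each tree edge once or twice so that all degrees become even. The multigraph is now connected and Eulerian, so it yields a tour of $R$. We have added at most two steps per border cell, and there are at most $2q$ border cells in total. Hence
$$\sum_R\mathrm{OPT}(R)\le\mathrm{OPT}(P)+4q .$$
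There are at most $q+1$ rooms, and RoomDFS spends two extra steps on each room but the first. So $S\le\mathrm{OPT}(P)+6q$. Taking expectations completes the proof. ∎

## 5 Summary

On unweighted graphs, and on grid environments of dimension at least three, no randomized strategy has a competitive factor below 1.92, while DFS achieves 2. In grids, the bound also withstands any fixed sensor range and sublinear advice. Without holes, the factor tends to 1 as the range grows.

Two questions remain. The first is whether randomization can beat 2 at all; the constant 1.92 has not been optimized. The second concerns planar rooms with holes. Our cactus graphs are planar, but in a plane drawing the middle ray at a junction always belongs to the loop. The third dimension hides this from the robot, so the planar case needs a different argument.
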